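\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Heat traces of Dolbeault Laplacians and extremal metrics for bundles over the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every $t>0$, the Fubini--Study metric minimizes the heat trace $\Tr e^{-t\Delta}$ of the Dolbeault Laplacian among all hermitian metrics in a holomorphic line bundle over the round sphere. The minimizer is unique up to scaling. The inequality holds in any rank, for all unitary connections in a bundle of integer slope. This is the counterpart for bundle metrics of Morpurgo's heat trace problem, and it is a sharp paramagnetic inequality for abelian and non-abelian gauge fields. It implies sharp bounds for $\zeta(s)$ at all $s>0$, for the regularized $\zeta(1)$ and for the mean Robin mass, and it contains Berman's theorem on the determinant. The inequality extends to holomorphic curves of any genus in projective space. The proof combines sum rules linking the spectra of a bundle and of its twist by $\cO(1)$ with the complete monotonicity of a partial theta series.
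\end{abstract}

\section{Introduction}

Throughout the paper, $X$ is a compact Riemann surface carrying a smooth conformal metric $\rho^{-2}|dz|^2$, and $E$ is a holomorphic vector bundle of rank $r$ on $X$ with a smooth hermitian metric $h$. We are concerned with the Dolbeault Laplacian and its heat trace,
\begin{equation}
\label{Dol}
\Delta u=-4\rho^2h^{-1}\partial(h\dbar u),\qquad Z(t|E)=\Tr e^{-t\Delta}.
\end{equation}
Zero modes are included in the trace. We write $h^j(E)=\dim H^j(X,E)$ and $\chi(E)=h^0(E)-h^1(E)$.

Denote by $\mathbb{S}$ the round sphere of radius one, $\rho=(1+|z|^2)/2$. Unless another metric is specified, the line bundle $\cO(d)$ carries the Fubini--Study metric $(1+|z|^2)^{-d}$. If $n=d+1\ge0$, its Laplacian has the eigenvalues $j(j+n)$ with multiplicities $2j+n$, where $j=0,1,\dots$ (the eigensections are the monopole harmonics \cite{WY}). Thus $Z(t|\cO(d))=Z_n(t)$, where
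\begin{equation}
\label{Zn}
Z_n(t)=\sum_{j\ge0}(2j+n)e^{-tj(j+n)}.
\end{equation}

Several spectral invariants are known to be extremal at constant curvature. Among the metrics of given area on the sphere, the round one maximizes the first eigenvalue \cite{Hersch} and the determinant \cite{Onofri,OPS} of the scalar Laplacian, and it minimizes the regularized $\zeta(1)$ \cite{Mor1}. All three statements would follow if it minimized the heat trace at every time. Morpurgo \cite{Mor2} studied this question and proved a local version.

One can also fix the surface and vary the metric in a bundle. Gillet and Soul\'e \cite{GS} conjectured that $\det'\Delta$ then stays bounded from above. Fang \cite{Fang} proved this for line bundles over $\mathbb{S}$ and conjectured that the Fubini--Study metric is the maximizer. His conjecture was proved by Berman \cite{Berman}. Kokotov and Korikov \cite{KK}, whose paper is our starting point, introduced the Robin mass of a hermitian line bundle, computed it for spinor bundles and related its mean to the regularized $\zeta(1)$. Their extremal result is a new proof of the scalar theorem of \cite{Mor1}.

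Our main result solves the extremal problem for bundles at the level of the heat trace.

\begin{theorem}
\label{main}
Let $E$ be a holomorphic hermitian bundle of rank $r$ and degree $rd$, $d\in\mathbb{Z}$, over $\mathbb{S}$. Then
\begin{equation}
\label{main ineq}
Z(t|E)\ge r\,Z(t|\cO(d))\qquad\text{for all }t>0.
\end{equation}
If equality holds for one $t>0$, then $E$ is holomorphically isometric to $\cO(d)^{\oplus r}$.
\end{theorem}

In particular, the theorem covers every metric in every line bundle over $\mathbb{S}$. Nothing is assumed about the size or the sign of the curvature of $h$, or about the splitting type of $E$. The metric of the base is kept fixed: we do not settle Morpurgo's question for variations of $\rho$.

Every unitary connection in a bundle $W$ over a Riemann surface defines a holomorphic structure. If $E=K_X^{1/2}\otimes W$, the twisted Dirac operator $\mathsf{D}_W$ satisfies $\Tr\exp(-t\mathsf{D}_W^2)=2Z(t|E)-\chi(E)$. Hence (\ref{main ineq}) says that, at any temperature and for a given flux, the partition function of the Pauli operator on the sphere is smallest for the constant magnetic field. For the flat space, with a scalar potential allowed, a paramagnetic inequality of this kind was conjectured by Hogreve, Schrader and Seiler \cite{HSS} and disproved by Avron and Simon \cite{AS}. Related upper bounds for fermion determinants in flat space were obtained by lattice approximation, see \cite{BFS} and the survey \cite{Fry}.

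We derive (\ref{main ineq}) from an inequality valid in any genus. Let $f=[f_0:\dots:f_N]:X\to\mathbb{CP}^N$ be a non-constant holomorphic map of degree $k=\deg f^*\cO(1)$. We call $f$ {\it contracting} if
\begin{equation}
\label{J}
J:=4\rho^2\,\partial\dbar\log\sum_\nu|f_\nu|^2\le1 .
\end{equation}
This means that $f$ does not increase lengths when the Fubini--Study metric is scaled so that projective lines are unit spheres.

\begin{theorem}
\label{general}
Suppose that $X$ admits a contracting map of degree $k$ and that the number $n=\chi(E)/(rk)$ is either zero or at least one. Then
\begin{equation}
\label{general ineq}
Z(t|E)\ge rk\,Z_n(t)\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

Here $n$ need not be an integer. The case $n=0$ includes all the line bundles of degree $g-1$ over a surface of genus $g$, in particular the spinor bundles studied in \cite{KK}.

In Section \ref{sec sum}, we expand the eigensections of $E$, multiplied by the $f_\nu$, in the eigensections of $E\otimes f^*\cO(1)$. The squared coefficients form a doubly stochastic matrix, and we find its low moments along both rows and columns. The curvature of $h$ does not enter these moments. Sum rules of this type for a single operator go back to Harrell and Stubbe \cite{HS} and to Levitin and Parnovski \cite{LP}. The use of an auxiliary twist and of the index to get bounds independent of the gauge field is due to Vafa and Witten \cite{VW}. Projective embeddings were used for eigenvalue bounds by Bourguignon, Li and Yau \cite{BLY}.

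In Section \ref{sec two}, we construct a non-negative function of two eigenvalues whose sum against this matrix can be estimated by the sum rules alone. This step uses special properties of the exponential. Indeed, (\ref{main ineq}) becomes false if $e^{-t\lambda}$ is replaced by a general decreasing convex function (see Subsection \ref{sec ex}). Theorems \ref{main} and \ref{general} are proved in Section \ref{sec proof}. In Section \ref{sec zeta}, we deduce the sharp bounds for zeta functions, determinants and the Robin mass.

\section{Sum rules}
\label{sec sum}

We give the $E$-valued $(0,1)$-forms the pointwise norm $|\xi\,d\bar z|^2=4\rho^2|\xi|_h^2$ and denote by $D$ the operator $\dbar$ from sections to forms. Then
$$D^*(\xi\,d\bar z)=-4\rho^2h^{-1}\partial(h\xi),\qquad \Delta=D^*D .$$
Let $f$ be a contracting map of degree $k$. We regard the $f_\nu$ as holomorphic sections of $L=f^*\cO(1)$ with the metric $h_L=(\sum|f_\nu|^2)^{-1}$. Put $\nabla f_\nu=h_L^{-1}\partial(h_Lf_\nu)$. Direct differentiation gives
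\begin{equation}
\label{pointwise}
h_L\sum_\nu|f_\nu|^2=1,\qquad \sum_\nu\overline{f_\nu}\,\nabla f_\nu=0,\qquad 4\rho^2h_L\sum_\nu|\nabla f_\nu|^2=J .
\end{equation}

Objects related to the bundle $E'=E\otimes L$ are marked with a prime. Let $S_\nu$ be the multiplication by $f_\nu$, acting on sections or on forms. Then
\begin{equation}
\label{commute}
D'S_\nu=S_\nu D,\qquad D'^*S_\nu=S_\nu D^*+T_\nu,\quad\text{where }\ T_\nu(\xi\,d\bar z)=-4\rho^2(\nabla f_\nu)\xi .
\end{equation}
Formulas (\ref{pointwise}) now read
\begin{equation}
\label{ST}
\begin{gathered}
\sum_\nu S_\nu^*S_\nu=\sum_\nu S_\nu S_\nu^*=1,\qquad \sum_\nu T_\nu^*S_\nu=0,\qquad\sum_\nu S_\nu T_\nu^*=0,\\
\sum_\nu T_\nu^*T_\nu=J,\qquad\sum_\nu T_\nu T_\nu^*=J .
\end{gathered}
\end{equation}

Choose orthonormal bases of eigensections, $\Delta u_i=a_iu_i$ and $\Delta'u'_l=b_lu'_l$, and set
$$M_{il}=\sum_\nu|(S_\nu u_i,u'_l)|^2,\qquad I=\{i\ |\ a_i>0\}.$$
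By (\ref{ST}) and Parseval's identity,
\begin{equation}
\label{stochastic}
\sum_lM_{il}=1,\qquad\sum_iM_{il}=1 .
\end{equation}
Since $S_\nu$ preserves holomorphic sections, we also have
\begin{equation}
\label{zero rows}
M_{il}=0\qquad\text{if }a_i=0,\ b_l>0 .
\end{equation}

We begin with the moments along the rows.

\begin{lemma}
\label{rows}
For every $i$,
$$\sum_lM_{il}(b_l-a_i)=0,\qquad \sum_lM_{il}(b_l-a_i)^2\le a_i .$$
\end{lemma}

\begin{proof}
We have $\sum_lM_{il}b_l=\sum_\nu\|D'S_\nu u_i\|^2=\sum_\nu\|S_\nu Du_i\|^2=a_i$. Next, (\ref{commute}) implies
\begin{equation}
\label{first commutator}
(\Delta'-a_i)S_\nu u_i=T_\nu Du_i .
\end{equation}
Hence the second sum equals $\sum_\nu\|T_\nu Du_i\|^2=(JDu_i,Du_i)\le a_i$.
\end{proof}

The topology of the bundles enters through the moments along the columns.

\begin{lemma}
\label{columns}
The numbers
$$\eta_l=\sum_{i\in I}M_{il}\,\frac{a_i-b_l}{a_i},\qquad \varepsilon_l=\sum_{i\in I}M_{il}(a_i-b_l-1)$$
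satisfy
\begin{gather}
\label{eta}
\eta_l\ge0,\qquad\sum_l\eta_l=rk,\qquad\sum_l\eta_lb_l\le h^1(E),\\
\label{eps}
\varepsilon_l\le0\ \text{ if }\ b_l>0,\qquad \sum_{b_l=0}\varepsilon_l\le h^0(E).
\end{gather}
\end{lemma}

\begin{proof}
Taking adjoints in (\ref{commute}), we get $DS_\nu^*=S_\nu^*D'-T_\nu^*$. In view of (\ref{ST}),
\begin{equation}
\label{column mean}
\sum_iM_{il}a_i=\sum_\nu\|S_\nu^*D'u'_l-T_\nu^*u'_l\|^2=b_l+(Ju'_l,u'_l)\le b_l+1 .
\end{equation}

Suppose first that $b_l=0$. Then $\eta_l=\sum_{i\in I}M_{il}\ge0$, and $\varepsilon_l\le1-\eta_l$ by (\ref{column mean}). From (\ref{stochastic}) and (\ref{zero rows}) we obtain
\begin{equation}
\label{eta zero}
\sum_{b_l=0}\eta_l=h^0(E')-h^0(E).
\end{equation}
This gives the second inequality in (\ref{eps}).

Now suppose that $b_l>0$. Then $\sum_{i\in I}M_{il}=1$, so that $\varepsilon_l\le0$ by (\ref{column mean}). Put $v_i=a_i^{-1/2}Du_i$ for $i\in I$ and $v'_l=b_l^{-1/2}D'u'_l$. Let $\{w_m\}$ and $\{w'_{m'}\}$ be orthonormal bases of $\Ker D^*$ and $\Ker D'^*$. Then $\{v_i,w_m\}$ and $\{v'_l,w'_{m'}\}$ are orthonormal bases in the two spaces of square integrable forms. By (\ref{commute}),
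$$(S_\nu v_i,v'_l)=\sqrt{b_l/a_i}\;(S_\nu u_i,u'_l).$$
Parseval's identity for the forms $S_\nu^*v'_l$ therefore yields
$$\eta_l=1-\sum_{i\in I}M_{il}\frac{b_l}{a_i}=\sum_{\nu,m}|(S_\nu w_m,v'_l)|^2\ge0 .$$
Consequently,
$$\sum_l\eta_lb_l=\sum_{\nu,m}\|D'^*S_\nu w_m\|^2=\sum_{\nu,m}\|T_\nu w_m\|^2\le h^1(E).$$
Finally, $D^*S_\nu^*=S_\nu^*D'^*$, and so $S_\nu^*w'_{m'}\in\Ker D^*$. It follows that
$$\sum_{b_l>0}\eta_l=h^1(E)-\sum_{\nu,m,m'}|(w_m,S_\nu^*w'_{m'})|^2=h^1(E)-h^1(E').$$
Adding (\ref{eta zero}) and applying the Riemann--Roch theorem, we get $\sum_l\eta_l=\chi(E')-\chi(E)=rk$.
\end{proof}

\section{A two-point inequality}
\label{sec two}

In this section, $t>0$ and $n\in\{0\}\cup[1,\infty)$ are fixed. We write $\varphi[x,y]$ and $\varphi[x,y,z]$ for the divided differences of a function $\varphi$, extended by continuity to coinciding arguments. For $a\ge0$, put
\begin{equation}
\label{Q}
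Q(a,b)=(b-a)^2+n(b-a)-a=(b-b_+)(b-b_-),
\end{equation}
where
$$p=\sqrt{a+n^2/4},\qquad b_*=-\frac{(n+1)^2}{4},\qquad b_\pm=a-\frac n2\pm p=b_*+\Big(p\pm\frac12\Big)^2 .$$
For the bundle $\cO(n-1)$ over $\mathbb{S}$, the matrix $M_{il}$ is supported on the parabola $Q(a_i,b_l)=0$. A non-negative function can thus lead to a sharp bound only if it vanishes at these points. This requirement suggests the definitions below.

\paragraph{The partial theta series.} Introduce the functions
\begin{equation}
\label{beta}
\psi(q)=e^{tn^2/4}\sum_{c}2(q+c)e^{-t(q+c)^2}\quad(q\in\mathbb{R}),\qquad \beta(b)=\psi\big(\sqrt{b-b_*}\,\big)\quad(b\ge b_*),
\end{equation}
where $c$ runs over $\frac12,\frac32,\frac52,\dots$. The function $\beta$ is continuous on $[b_*,\infty)$ and smooth on $(b_*,\infty)$. Comparison with (\ref{Zn}) shows that
\begin{equation}
\label{beta0}
n+\beta(0)=Z_n(t).
\end{equation}

\begin{lemma}
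\label{theta lemma}
There is an integrable function $w\ge0$ on $(t,\infty)$ such that
\begin{equation}
\label{Laplace}
\beta(b)=\int_t^\infty e_\sigma(b)\,w(\sigma)\,d\sigma,\qquad e_\sigma(b):=e^{-\sigma(b-b_*)} .
\end{equation}
In addition, for all $a\ge0$,
\begin{equation}
\label{difference}
-\beta[b_+,b_-]\le e^{-ta},\qquad\text{with equality if }p\ge1/2 .
\end{equation}
\end{lemma}

\begin{proof}
For $x,q>0$, we have the classical formula
$$e^{-xq}=\frac{1}{2\sqrt\pi}\int_0^\infty x\,e^{-x^2/(4y)}e^{-yq^2}y^{-3/2}dy .$$
Using this formula and its $x$-derivative at $x=2tc$, we obtain
$$2(q+c)e^{-t(q+c)^2}=\frac1{\sqrt\pi}\int_0^\infty(2\tau c^2-1)e^{-\tau c^2}\,e^{-(t+y)q^2}y^{-3/2}dy,\qquad\tau=t+\frac{t^2}{y}.$$
Since $\sum_c(2\tau c^2+1)e^{-\tau c^2}=O(e^{-\tau/8})$ for $\tau\ge t$, one can sum over $c$ under the integral sign. This gives (\ref{Laplace}) with the integrable density
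$$w(t+y)=\frac{y^{-3/2}}{\sqrt\pi}\sum_c(2\tau c^2-1)e^{-\tau c^2}=-\frac{2\sqrt\tau\,y^{-3/2}}{\sqrt\pi}\,\frac{d}{d\tau}\Big(\sqrt\tau\sum_ce^{-\tau c^2}\Big).$$
Poisson summation and Jacobi's product formula (see \cite{WW}, Chapter XXI) yield
$$\sqrt\tau\sum_ce^{-\tau c^2}=\frac{\sqrt\pi}{2}\sum_{m\in\mathbb{Z}}(-1)^me^{-\pi^2m^2/\tau}=\frac{\sqrt\pi}{2}\prod_{m\ge1}\tanh\frac{\pi^2m}{2\tau}.$$
Every factor decreases in $\tau$. Hence $w\ge0$.

Next, (\ref{beta}) implies $\psi(p-\frac12)-\psi(p+\frac12)=2pe^{-ta}$. Since $b_+-b_-=2p$, this is the equality in (\ref{difference}) for $p\ge1/2$. If $0<p<1/2$, then $n=0$ and $\beta(b_-)=\psi(\frac12-p)$. In this case
$$\psi(\tfrac12-p)-\psi(p-\tfrac12)=\sum_{m\in\mathbb{Z}}2(m-p)e^{-t(m-p)^2}=\frac1t\,\frac{d}{dp}\sum_{m\in\mathbb{Z}}e^{-t(m-p)^2}.$$
By the same two classical formulas, the last sum is a positive constant times
$$\prod_{m\ge1}\Big(1+\frac{\cos2\pi p}{\cosh((2m-1)\pi^2/t)}\Big),$$
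and so it decreases on $(0,1/2)$. Thus $\beta(b_-)\le\psi(p-\frac12)$, which proves (\ref{difference}). The case $p=0$ follows by continuity.
\end{proof}

\paragraph{Construction of the non-negative function.} For $b>b_*$, put
\begin{equation}
\label{B}
B(b)=-\frac12\beta'(b)-\frac n2\big(\beta'(b)+t\beta(b)\big),\qquad F(b)=\beta(b)+(b+n)B(b).
\end{equation}
According to (\ref{Laplace}),
\begin{equation}
\label{B Laplace}
B(b)=\int_t^\infty\mu(\sigma)e_\sigma(b)w(\sigma)\,d\sigma>0,\qquad\mu(\sigma)=\frac{\sigma+n(\sigma-t)}{2}.
\end{equation}
The functions $\beta$, $\beta'$ and $B$ are $O(e^{-tb})$ as $b\to+\infty$.

\begin{lemma}
\label{two point}
There are functions $\alpha$ and $A\ge0$ on $[0,\infty)$, both $O(e^{-ta/2})$ as $a\to+\infty$, such that
\begin{equation}
\label{R}
R(a,b):=ae^{-ta}+(b-a)\big(\alpha(a)+\beta(b)\big)+Q(a,b)\big(A(a)+B(b)\big)\ge0
\end{equation}
for all $a,b\ge0$. The inequality is strict if $a>1/4$ and $Q(a,b)\ne0$. Moreover, $B(0)\le1$ and
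\begin{equation}
\label{F}
F(b)\ge F(0)-(1-B(0))\,b\qquad(b\ge0).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: definitions.} Put $\theta_\pm=\frac12\mp\frac{n}{4p}$, with $\theta_\pm=\frac12$ if $n=0$. These numbers are non-negative and their sum is one. Define
\begin{gather*}
\Phi(b)=\theta_+\beta[b,b_+]+\theta_-\beta[b,b_-]+B(b),\\
A(a)=-\Phi(b_+),\qquad\alpha(a)=-\theta_+\beta(b_+)-\theta_-\beta(b_-).
\end{gather*}
The function $\Phi$ depends on $a$. The decay of $A$ and $\alpha$ follows from $b_\pm=a+O(\sqrt a)$. Since $\theta_+(a-b_-)=\theta_-(b_+-a)=a/(2p)$, we have
$$Q(a,b)\big(\theta_+\beta[b,b_+]+\theta_-\beta[b,b_-]\big)=(b-a)\big(\alpha(a)+\beta(b)\big)-a\,\beta[b_+,b_-].$$
Therefore,
\begin{equation}
\label{R via Phi}
R(a,b)=Q(a,b)\big(\Phi(b)-\Phi(b_+)\big)+a\big(e^{-ta}+\beta[b_+,b_-]\big).
\end{equation}
The last term is non-negative by (\ref{difference}).

We have $b_+\ge0>b_*$. Hence $A(a)$ and $R(a,b)$ are continuous in $a\ge0$ for each $b\ge0$. It thus suffices to prove their non-negativity for $p\ne0,\frac12$. We assume this in Steps 2 and 3. In particular, $b_+>b_->b_*$.

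\smallskip
{\it Step 2: $\Phi[b_+,b_-]=0$.} The definitions of $\Phi$ and $B$ give
\begin{equation}
\label{Phi difference}
\Phi(b_+)-\Phi(b_-)=-\frac{n}{4p}\Big((2p+1)\beta'(b_+)-(2p-1)\beta'(b_-)-(2-4tp^2)\beta[b_+,b_-]\Big).
\end{equation}
This identity is algebraic and holds for any smooth function in place of $\beta$. If $n=0$, there is nothing to prove. If $n\ge1$, then $p>1/2$, and (\ref{difference}) reads $\beta(b_+)-\beta(b_-)=-2pe^{-ta}$. Differentiating this equality with respect to $p$ and using $db_\pm/dp=2p\pm1$, $da/dp=2p$, we see that the right-hand side of (\ref{Phi difference}) vanishes.

\smallskip
{\it Step 3: $\Phi[b,b_+,b_-]>0$ for all $b\ge0$.} We start from the formula
\begin{equation}
\label{Duhamel}
e_\sigma[b,\tilde b]=-\int_0^\sigma e_x(b)\,e_{\sigma-x}(\tilde b)\,dx .
\end{equation}
Together with (\ref{Laplace}) and (\ref{B Laplace}), it shows that $\Phi=\int_t^\infty\Phi_\sigma\,w(\sigma)\,d\sigma$, where
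\begin{equation}
\label{Phi sigma}
\begin{gathered}
\Phi_\sigma(b)=\mu(\sigma)e_\sigma(b)-\int_0^\sigma P(\sigma-x)\,e_x(b)\,dx,\\
P(y)=\theta_+e_y(b_+)+\theta_-e_y(b_-)>0 .
\end{gathered}
\end{equation}
Fix $b$ and put, for $x>0$,
$$\delta(x)=-e_x[b_+,b_-]=e_x(a-n/2)\,\frac{\sinh px}{p}>0,\qquad\omega(x)=\frac{e_x[b,b_+,b_-]}{\delta(x)}.$$
Taking the divided difference of (\ref{Duhamel}) in $\tilde b$, we get
$$\omega(x)=\int_0^xe^{-y(b-a+n/2)}\,\frac{\sinh p(x-y)}{\sinh px}\,dy .$$
The ratio in the integrand equals $\cosh py-\sinh py\,\coth px$. It is non-negative and increases in $x$. Hence $\omega$ is strictly increasing, and (\ref{Phi sigma}) implies
\begin{equation}
\label{Chebyshev}
\begin{split}
\Phi_\sigma[b,b_+,b_-]&=\mu(\sigma)\delta(\sigma)\omega(\sigma)-\int_0^\sigma P(\sigma-x)\delta(x)\omega(x)\,dx\\
&>\omega(\sigma)\Big(\mu(\sigma)\delta(\sigma)-\int_0^\sigma P(\sigma-x)\delta(x)\,dx\Big)=\omega(\sigma)G(\sigma),
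\end{split}
\end{equation}
where $G(\sigma)=-\Phi_\sigma[b_+,b_-]$. By Step 2, $\int Gw\,d\sigma=0$. Formula (\ref{Phi difference}), applied to $e_\sigma$ in place of $\beta$, gives
$$G(\sigma)=\frac n2\,\delta(\sigma)\Big(\sigma-t-\frac{p\sigma\coth p\sigma-1}{2p^2}\Big).$$

If $n=0$, then $G=0$. Let $n\ge1$, so that $p>1/2$. We have $(x\coth x)'<1$ for $x>0$, since this is equivalent to $1-e^{-2x}<2x$. Hence the expression in the last parentheses is strictly increasing in $\sigma$. As $\int Gw\,d\sigma=0$, the function $G$ changes sign exactly once, from minus to plus, at some point $\sigma_0$. Therefore,
$$\int\omega Gw\,d\sigma=\int\big(\omega(\sigma)-\omega(\sigma_0)\big)G(\sigma)w(\sigma)\,d\sigma\ge0 .$$
In both cases, integration of (\ref{Chebyshev}) against $w$ yields $\Phi[b,b_+,b_-]>0$. All the integrals converge absolutely because $b,b_\pm>b_*$.

\smallskip
{\it Step 4: conclusion.} For $p\ne0,\frac12$, Step 2 and Newton's interpolation formula give
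$$\Phi(b)-\Phi(b_+)=Q(a,b)\,\Phi[b,b_+,b_-].$$
Thus the first term in (\ref{R via Phi}) equals $Q^2\,\Phi[b,b_+,b_-]$. This proves (\ref{R}). It also proves the strict inequality, because $a>1/4$ implies $p>1/2$. Since $\Phi(b)\ge\Phi(b_+)$ for $b\ge b_+$ and $\Phi(+\infty)=0$, we have $A(a)\ge0$.

It remains to prove the last two claims. Let $a=0$; then $b_+=0$ and $b_-=-n$. From the definition of $A$ and (\ref{difference}) we get
\begin{equation}
\label{A0}
0\le A(0)=-\beta[0,-n]-B(0)\le1-B(0).
\end{equation}
For $b>0$, formulas (\ref{R}) and (\ref{R via Phi}) give
$$0\le R(0,b)/b=\alpha(0)+nA(0)+F(b)+A(0)b=(b+n)\big(\Phi(b)-\Phi(0)\big).$$
The last expression tends to zero as $b\to0$, whence $\alpha(0)+nA(0)=-F(0)$. Now (\ref{F}) follows from (\ref{A0}).
\end{proof}

\section{Comparison of heat traces}
\label{sec proof}

\subsection{Derivation of inequalities (\ref{general ineq}) and (\ref{main ineq})}

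Let $\chi(E)=rkn$, where $n=0$ or $n\ge1$. Consider the series
$$\Sigma=\sum_{i\in I}\sum_lM_{il}\,\frac{R(a_i,b_l)}{a_i},$$
whose terms are non-negative by Lemma \ref{two point}. Since
$$\frac{Q(a,b)}{a}=(b+n)\frac{b-a}{a}+(a-b-1),$$
we can write
\begin{equation}
\label{split}
\frac{R(a,b)}{a}=\Big[e^{-ta}+\frac{\alpha(a)}{a}(b-a)+\frac{A(a)}{a}Q(a,b)\Big]+\Big[F(b)\frac{b-a}{a}+B(b)(a-b-1)\Big].
\end{equation}
Each of the five terms in (\ref{split}) gives an absolutely convergent double series. Indeed, $\alpha$, $A$, $F$ and $B$ decay exponentially, the positive $a_i$ are bounded away from zero, and the moments of $M_{il}$ involved grow at most linearly by Lemma \ref{rows} and (\ref{column mean}).

We sum the first bracket over $l$, using Lemma \ref{rows} and $A\ge0$, and the second one over $i$. This yields
\begin{equation}
\label{Sigma}
\Sigma\le Z(t|E)-h^0(E)-\sum_l\eta_lF(b_l)+\sum_l\varepsilon_lB(b_l).
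\end{equation}
By (\ref{eta}) and (\ref{F}),
$$\sum_l\eta_lF(b_l)\ge rk\,F(0)-(1-B(0))h^1(E)=rk\,\beta(0)+\chi(E)B(0)-(1-B(0))h^1(E).$$
By (\ref{eps}) and the positivity of $B$, we have $\sum_l\varepsilon_lB(b_l)\le B(0)h^0(E)$. After substitution into (\ref{Sigma}), the terms containing $B(0)$ cancel. In view of (\ref{beta0}), we arrive at
\begin{equation}
\label{final}
0\le\Sigma\le Z(t|E)-\chi(E)-rk\,\beta(0)=Z(t|E)-rk\,Z_n(t).
\end{equation}
Theorem \ref{general} is proved.

For $X=\mathbb{S}$, take $f=[1:z]$; then $k=1$ and $J=1$. If $\deg E=rd$, then $n=d+1$. Thus (\ref{final}) gives (\ref{main ineq}) for $d\ge-1$.

Now let $d\le-2$. Serre duality identifies $DD^*$ with the Laplacian in $K_X\otimes E^*$, so that
$$Z(t|E)=Z(t|K_X\otimes E^*)+\chi(E).$$
On $\mathbb{S}$, the bundle $K_X$ is isometric to $\cO(-2)$, and $K_X\otimes E^*$ has degree $r(-d-2)\ge0$. This reduces the case $d\le-2$ of Theorem \ref{main}, including the statement on equality, to the case $d\ge0$.

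\subsection{The case of equality}

Let $X=\mathbb{S}$, $f=[1:z]$ and $n=d+1\ge0$, and suppose that (\ref{main ineq}) is an equality for some $t$. Then $\Sigma=0$ by (\ref{final}). According to Lemma \ref{two point}, $M_{il}Q(a_i,b_l)=0$ whenever $a_i>1/4$. In other words, $Q(a_i,\Delta')S_\nu u_i=0$. Due to (\ref{first commutator}), this can be written as
\begin{equation}
\label{Q zero}
(\Delta'-a_i+n)T_\nu Du_i=a_iS_\nu u_i\qquad(a_i>1/4).
\end{equation}

Denote by $\kappa=-4\rho^2\dbar(h^{-1}\partial h)$ the curvature endomorphism of $E$; for $\cO(d)$ it equals $d$. We claim that
\begin{equation}
\label{Bochner}
\sum_\nu T_\nu^*\Delta'T_\nu=DD^*-\kappa-1 .
\end{equation}
To check this, put $\Lambda=1+|z|^2$, $\nabla\xi=h^{-1}\partial(h\xi)$ and $v=\xi\,d\bar z$. Then
\begin{gather*}
T_0v=\Lambda\bar z\xi,\qquad T_1v=-\Lambda\xi,\qquad T_0^*u'=\Lambda^{-2}zu'\,d\bar z,\qquad T_1^*u'=-\Lambda^{-2}u'\,d\bar z,\\
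\Delta'u'=-\Lambda^3\nabla(\Lambda^{-1}\dbar u').
\end{gather*}
It follows that
$$\sum_\nu T_\nu^*\Delta'T_\nu v=\big(-\Lambda^2\nabla\dbar\xi-2\Lambda z\nabla\xi-\xi\big)d\bar z .$$
On the other hand,
$$DD^*v=-\dbar(\Lambda^2\nabla\xi)\,d\bar z=\big(-\Lambda^2\nabla\dbar\xi-2\Lambda z\nabla\xi+\kappa\xi\big)d\bar z .$$
This proves (\ref{Bochner}).

Apply $T_\nu^*$ to (\ref{Q zero}) and sum over $\nu$. Using (\ref{ST}) and (\ref{Bochner}), we get $(d-\kappa)Du_i=0$ for all $i$ with $a_i>1/4$. The closed span of these forms $Du_i$ has finite codimension. Hence the multiplication by $d-\kappa$ has finite rank, and so $\kappa=d$ everywhere. Then $E\otimes\cO(-d)$ is flat. Since the sphere is simply connected, this bundle has a global parallel orthonormal frame, which is holomorphic. This completes the proof of Theorem \ref{main}.

\subsection{Examples}
\label{sec ex}

\paragraph{Spinor bundles over projective curves.} Let $X\subset\mathbb{CP}^N$ be a smooth curve of degree $k$ and genus $g$ with the induced metric, so that $J=1$ and the area is $4\pi k$. For any line bundle $E$ of degree $g-1$ and any metric in it, Theorem \ref{general} gives
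$$Z(t|E)\ge k\sum_{j\ge1}2j\,e^{-tj^2}.$$
The right-hand side is the spinor heat trace of $k$ disjoint lines. Both sides are asymptotic to $k/t$ as $t\to0$.

\paragraph{The role of the base metric.} In Theorem \ref{main}, one cannot replace $\mathbb{S}$ by an arbitrary sphere of area $4\pi$. For a non-round metric of this area, B\"ar's inequality \cite{Bar} states that the lowest eigenvalue of $\Delta$ in the spinor bundle with the induced metric is strictly greater than one. The heat trace is then smaller than $Z_0(t)$ for large $t$.

\paragraph{The role of the exponential.} Take $E=\cO\oplus\cO(-2)$ over $\mathbb{S}$, so that $r=2$ and $d=-1$. The spectrum of $E$ consists of a simple zero eigenvalue and the numbers $j(j+1)\ge2$. The spectrum of $\cO(-1)^{\oplus2}$ consists of the eigenvalue $1$ of multiplicity four and the numbers $j^2\ge4$. For the decreasing convex function $\varphi(\lambda)=\max(2-\lambda,0)$, the trace of $\varphi(\Delta)$ equals $2$ for $E$ and $4$ for $\cO(-1)^{\oplus2}$. Thus (\ref{main ineq}) does not come from a comparison of individual eigenvalues or of their partial sums.

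\section{Zeta functions, determinants and the Robin mass}
\label{sec zeta}

Let $E$ be as in Theorem \ref{main}, and let $\Delta_0$ be the Laplacian in $\cO(d)^{\oplus r}$. As usual, $\zeta(s|\Delta)$ is the continuation of $\sum_{i\in I}a_i^{-s}$, and
$$\det{}'\Delta=e^{-\zeta'(0|\Delta)},\qquad\zeta^{({\rm reg})}(1|\Delta)=\lim_{s\to1}\Big(\zeta(s|\Delta)-\frac{r}{s-1}\Big).$$

\begin{cor}
\label{zeta cor}
Suppose that $E$ is not holomorphically isometric to $\cO(d)^{\oplus r}$. Then
$$\det(\Delta+\lambda)<\det(\Delta_0+\lambda)\qquad\text{for all }\lambda>0 .$$
If, in addition, $h^0(E)h^1(E)=0$ {\rm(}this is automatic for line bundles{\rm)}, then
\begin{gather*}
\zeta(s|\Delta)>\zeta(s|\Delta_0)\qquad(s>0,\ s\ne1),\\
\zeta^{({\rm reg})}(1|\Delta)>\zeta^{({\rm reg})}(1|\Delta_0),\qquad\det{}'\Delta<\det{}'\Delta_0 .
\end{gather*}
\end{cor}

\begin{proof}
By Theorem \ref{main}, the difference $Y(t)=Z(t|E)-rZ(t|\cO(d))$ is strictly positive. Both heat traces equal $r(t^{-1}+d/2+1/3)+O(t)$ as $t\to0$ (see \cite{Gilkey}). Hence $Y(t)=O(t)$ and
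$$\log\frac{\det(\Delta+\lambda)}{\det(\Delta_0+\lambda)}=-\int_0^\infty e^{-\lambda t}\,Y(t)\,\frac{dt}{t}<0 .$$
If $h^0(E)h^1(E)=0$, the kernels of $\Delta$ and $\Delta_0$ have the same dimension. Then $Y$ decays exponentially, and
$$\zeta(s|\Delta)-\zeta(s|\Delta_0)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,Y(t)\,dt\qquad(\Re s>-1).$$
The right-hand side is positive for $s>0$ and has a positive derivative at $s=0$.
\end{proof}

For $r=1$, the last inequality of Corollary \ref{zeta cor} is Berman's theorem (\cite{Berman}; his argument also gives a sharp remainder term). That proof uses the anomaly formula and geodesics in the space of K\"ahler metrics, neither of which is needed here.

Finally, let $E$ be a line bundle of degree $d$ over $\mathbb{S}$. Its Robin mass $m(y)$ is the constant term in the expansion of the Green function $\mathcal{G}$ of $\Delta$ (with the zero modes removed),
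$$h(y)\mathcal{G}(x,y)=-\frac1{2\pi}\log{\rm dist}(x,y)+m(y)+o(1)\qquad(x\to y).$$
Steiner's relation \cite{Steiner}, extended to line bundles in Section 5 of \cite{KK}, states that
$$\zeta^{({\rm reg})}(1|\Delta)=\int_Xm\,dS+\frac{\gamma-\log2}{2\pi}\,{\rm Area}(X),$$
where $\gamma$ is the Euler constant. Put $n=|d+1|$ and $H_n=\sum_{j=1}^n1/j$, with $H_0=0$. We compare $\zeta(s|\Delta_0)$ with the series $2\sum j^{1-2s}=(s-1)^{-1}+2\gamma+o(1)$ and find
$$\zeta^{({\rm reg})}(1|\Delta_0)=2\gamma+\sum_{j\ge1}\Big(\frac{2j+n}{j(j+n)}-\frac2j\Big)=2\gamma-H_n .$$
Thus Corollary \ref{zeta cor} has the following consequence.

\begin{cor}
For every hermitian line bundle of degree $d$ over $\mathbb{S}$,
$$\int_{\mathbb{S}}m\,dS\ge2\log2-H_{|d+1|}.$$
Equality holds if and only if the metric is a constant multiple of the Fubini--Study metric.
\end{cor}

\end{document}
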